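\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\div{\mathop{\rm div}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\de{\,\mathrm d}
\def\e{\mathrm e}
\def\R{\mathbb R}
\def\Sym{\mathbb R^{d\times d}_{sym}}
\def\X{\mathcal X}
\def\K{\mathcal K}
\def\Res{\mathcal R}

\begin{document}

\title[The optimal range of exponents in a model of dynamic fracture]{The optimal range of exponents in a nonlinear Kelvin-Voigt type model of dynamic fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the motion of a viscoelastic body with a prescribed growing crack and an implicit constitutive law of $p$-growth. Caponi, Carbotti, and Sapio proved that weak solutions exist for $1<p<2^*$ and Lipschitz crack paths. We show that the exact range is $1<p<\infty$. In this range existence requires no regularity of the crack. For $p=1$ it fails, in every dimension $d\ge2$ and for every law $\xi/(1+|\xi|^a)^{1/a}$, $a>0$, even with a Lipschitz crack path and smooth data. A relaxed problem is uniquely solvable for all $p\ge1$. On Lipschitz crack paths we also prove that uniqueness and the viscoelastic paradox hold for all weak solutions.
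\end{abstract}

\maketitle

\noindent{\bf Keywords}: dynamic fracture, cracking domains, nonlinear viscoelasticity, strain-limiting materials, energy-dissipation balance, viscoelastic paradox

\medskip

\noindent{\bf MSC 2020}: 35A01, 35A02, 35Q74, 74D10, 74R10.

\section{Introduction}

Sharp-crack models of dynamic fracture have two ingredients. One is the equation of motion in the unbroken part of the body. The other is Griffith's balance between the mechanical energy that is lost and the area of the new crack. Before the balance can be discussed, one has to solve
\begin{equation}\label{eq:motion}
\ddot u(t)-\div\sigma(t)=f(t)\quad\text{in }\Omega\setminus\Gamma_t,\ t\in[0,T],
\end{equation}
for a given increasing family of traction-free cracks $\Gamma_t$. Here $u$ is the displacement, $\sigma$ the stress, and $f$ the load. For the linear Kelvin-Voigt law this was done, for very general cracks, by Dal Maso and Larsen~\cite{DML} and by Tasso~\cite{Tasso}. Their solution satisfies an energy identity with no surface term, so Griffith's balance forbids any growth of the crack. This is the \emph{viscoelastic paradox}.

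We are concerned with the implicit law
\begin{equation}\label{eq:law}
G(\sigma)=eu+e\dot u,
\end{equation}
where $eu$ is the symmetric gradient and $G$ is the gradient of a convex function of $p$-growth. The prototypes are $G(\xi)=|\xi|^{p-2}\xi$ for $p>1$ and, for $p=1$, the strain-limiting laws
\begin{equation}\label{eq:Ga}
G(\xi)=\frac{\xi}{(1+|\xi|^a)^{1/a}},\qquad a>0.
\end{equation}
Without cracks and with Dirichlet conditions, Bul\'i\v cek, Patel, \c Seng\"ul, and S\"uli~\cite{BPSS} proved well-posedness for $1<p<2^*$, where $2^*=2d/(d-2)$. They also treated a class of laws with $p=1$ which contains~\eqref{eq:Ga} for every $a$.

Growing cracks were considered by Caponi, Carbotti, and Sapio~\cite{CCS}. Their main theorem gives a weak solution with $\ddot u\in L^2$ when $1<p<2^*$ and the crack path splits $\Omega$ into two Lipschitz sets, both attached to the Dirichlet boundary. Among solutions with $\ddot u\in L^2$ they prove uniqueness and, for the power law, the paradox. They ask whether the bound $p<2^*$ can be removed, and they leave aside the case $p=1$.

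For $p=1$ and traction conditions, the general existence results involve measures. In the static theory of Beck, Bul\'i\v cek, M\'alek, and S\"uli~\cite{BBMS}, and in Patel's phase-field model of dynamic fracture~\cite{Patel}, the equation holds up to a term on the Neumann boundary. Itou, Kovtunenko, and Rajagopal~\cite{IKR} obtain a measure-valued stress for the quasi-static problem with a fixed crack. For static anti-plane problems in nonconvex domains, obstructions to an integrable stress are known from the link with equations of minimal surface type; see the discussion in~\cite{BBMS}.

In this paper we determine the exponents for which the theorem of~\cite{CCS} holds. Our first result, Theorem~\ref{thm:main}, extends it to every $p\in(1,\infty)$ and removes both geometric assumptions on the crack path. For every $p\ge1$ it gives a unique solution of a relaxed problem, in which the stress is integrable and~\eqref{eq:law} holds pointwise. The relaxation is an evolutionary form of a variational inequality in~\cite{BBMS}. The proof regards the equation for $u+\dot u$ as a gradient flow with a moving constraint, in the spirit of Kenmochi~\cite{Kenmochi}, and recovers the stress by duality. It uses neither compact embeddings nor Korn's inequality. For Lipschitz crack paths the theorem also shows that \emph{every} weak solution has $\ddot u\in L^2$. Uniqueness and the paradox (Theorem~\ref{thm:energy}) then hold for all weak solutions and all admissible $G$.

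Our second result, Theorem~\ref{thm:non}, shows that $p=1$ cannot be included. For every $a>0$ and $d\ge2$ there is a crack satisfying all the hypotheses of~\cite{CCS} for which the problem with~\eqref{eq:Ga} has no weak solution. The crack consists of slits with narrow openings, which accumulate on a Cantor set of positive length. These slits focus a fixed part of the applied force onto a null set.

Section~\ref{sec:model} contains the setting and the statements. Existence and uniqueness are proved in Section~\ref{sec:ex}, and the energy balance in Section~\ref{sec:energy}. The counterexample occupies Section~\ref{sec:non}.

\section{Notation and formulation of the model}\label{sec:model}

\subsection{Notation}
Symmetric matrices carry the Frobenius product and norm. We write $\|\cdot\|_q$ for the $L^q$ norm in space, and $(g,h):=\int_\Omega g\cdot h\de x$ for vector or matrix fields. The conjugate exponent of $p$ is $p'$, with $1'=\infty$. The canonical basis of $\R^d$ is $(\mathbf e_i)$. Weakly continuous functions are denoted by $C^0_w$. The positive constants $c,C$ may change from line to line.

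\subsection{Mathematical framework}
Let $d\ge2$, $T>0$, and $p\in[1,\infty)$. Let $\Omega\subset\R^d$ be a bounded Lipschitz open set, $Q:=(0,T)\times\Omega$, and let $\partial_D\Omega\subset\partial\Omega$ be a Borel set, possibly empty. The geometric hypotheses of~\cite{CCS} are:
\begin{itemize}
\item[(E1)] $\Gamma\subset\overline\Omega$ is closed, $\mathcal L^d(\Gamma)=0$, and $\mathcal H^{d-1}(\Gamma\cap\partial\Omega)=0$;
\item[(E2)] $\Omega\setminus\Gamma=\Omega_1\cup\Omega_2$, with $\Omega_1,\Omega_2$ disjoint Lipschitz open sets;
\item[(E3)] each $\partial_D\Omega\cap\partial\Omega_i$ contains a Lipschitz graph over a nonempty open subset of $\R^{d-1}$;
\item[(E4)] the sets $\Gamma_t\subset\Gamma$, $t\in[0,T]$, are closed and increase with $t$.
\end{itemize}
\emph{Only (E1) and (E4) are standing assumptions here.} We set $H:=L^2(\Omega;\R^d)$ and
\[
V:=\{v\in H: ev\in L^{p'}(\Omega\setminus\Gamma;\Sym)\},\qquad \|v\|_V:=\|v\|_2+\|ev\|_{p'},
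\]
where $ev$ is taken in the sense of distributions in $\Omega\setminus\Gamma$. The space $V_t$ is defined in the same way with $\Gamma_t$. Under (E2) and for $1<p<2^*$, the Korn and Sobolev inequalities give $V_t=W^{1,p'}(\Omega\setminus\Gamma_t;\R^d)$, as in~\cite{CCS}.

On a Lipschitz domain, fields with $v,ev\in L^1$ have a trace in $L^1$ which depends continuously on $(v,ev)$; see~\cite[Chapter II]{Temam}. Applying this near each point of $\partial\Omega\setminus\Gamma$, we may define
\[
V_t^D:=\{v\in V_t: v=0\ \ \mathcal H^{d-1}\text{-a.e.\ on }\partial_D\Omega\}.
\]
This is the intersection of $V$ with a closed subspace of $\{v\in H:ev\in L^1(\Omega\setminus\Gamma)\}$. Hence it is stable under the averages and weak limits taken below.

The map $G\colon\Sym\to\Sym$ satisfies, for some $b_1,b_3>0$ and $b_2\ge0$:
\begin{itemize}
\item[(G1)] $G=\nabla\phi$, with $\phi$ convex, of class $C^1$, and $\phi(0)=0$;
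\item[(G2)] $G(\xi)\cdot\xi\ge b_1|\xi|^p-b_2$;
\item[(G3)] $|G(\xi)|\le b_3(1+|\xi|^{p-1})$.
\end{itemize}
Then $c|\xi|^p-C\le\phi(\xi)\le C(1+|\xi|^p)$. The convex conjugate $\phi^*$ is nonnegative, and $G(\xi)=\eta$ if and only if $\xi\in\partial\phi^*(\eta)$. If $p>1$, then $c|\eta|^{p'}-C\le\phi^*(\eta)\le C(1+|\eta|^{p'})$. If $p=1$, then $D:=\{\phi^*<\infty\}$ is a bounded convex neighbourhood of $0$. In that case we call a strain field \emph{safe} if its essential range is a compact subset of the interior of $D$. We put
\[
\Phi(v):=\int_\Omega\phi^*(ev)\de x.
\]

The load, the Dirichlet datum, and the initial data satisfy:
\begin{itemize}
\item[(D1)] $f\in L^2(0,T;H)$;
\item[(D2)] $z\in W^{2,p'}(0,T;V_0)\cap W^{2,2}(0,T;H)$;
\item[(D3)] $u^0-z(0)\in V_0^D$ and $u^1-\dot z(0)\in V_0^D$;
\item[(D4)] if $p=1$, then $ez+e\dot z$ is safe and $\Phi(u^0+u^1)<\infty$.
\end{itemize}
The condition $z\in W^{2,2}(0,T;H)$ is redundant for $p\le2$. For $p>2$ it is not listed in the preprint version of~\cite{CCS}, but the estimates there use it. The first part of (D4) is the safety strain condition of~\cite{BBMS,BPSS}.

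We set $Z:=z+\dot z$ and
\begin{align*}
\mathcal V&:=\{u\in W^{1,\infty}(0,T;H): u(t),\dot u(t)\in V\text{ for a.e.\ }t,\ eu,e\dot u\in L^{p'}(Q)\},\\
\mathcal D&:=\{\varphi\in C^1_c(0,T;V):\varphi(t)\in V^D_t\text{ for all }t\},\\
\X&:=\{\varphi\in L^2(0,T;H):\varphi(t)\in V_t^D\text{ for a.e.\ }t,\ e\varphi\in L^{p'}(Q)\},\\
\K&:=\{v\in Z+\X:\phi^*(ev)\in L^1(Q)\}.
\end{align*}

\begin{definition}[Weak solution, cf.~\cite{CCS}]
A pair $(u,\sigma)\in\mathcal V\times L^p(Q;\Sym)$ is a \emph{weak solution} if
\begin{itemize}
\item[(i)] $u(t)-z(t)\in V_t^D$ for all $t\in[0,T]$;
\item[(ii)] $\int_0^T[-(\dot u,\dot\varphi)+(\sigma,e\varphi)-(f,\varphi)]\de t=0$ for all $\varphi\in\mathcal D$;
\item[(iii)] $G(\sigma)=eu+e\dot u$ a.e.\ in $Q$;
\item[(iv)] $u(0)=u^0$ and $\dot u(0)=u^1$.
\end{itemize}
\end{definition}

Since $V_0^D$ is dense in $H$, condition (ii) gives $\dot u\in C^0_w([0,T];H)$, so (iv) is meaningful. We always write $w:=u+\dot u$. Backward difference quotients and (i) give $\dot u-\dot z\in\X$. Together with (iii), this yields $w\in\K$. When $u\in W^{2,2}(0,T;H)$ we define the residual
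\[
\Res(\varphi):=\int_0^T[(f-\ddot u,\varphi)-(\sigma,e\varphi)]\de t,\qquad\varphi\in\X.
\]

\begin{lemma}\label{lem:test}
If (ii) holds, then it holds for all $\varphi\in\X\cap W^{1,2}_0(0,T;H)$. If $u\in W^{2,2}(0,T;H)$, then (ii) is equivalent to $\Res=0$ on $\X$.
\end{lemma}

\begin{proof}
As in~\cite{CCS}, multiply $\varphi\in\X$ by cut-off functions in time and convolve with mollifiers supported in $(0,h)$. By (E4) the resulting functions belong to $\mathcal D$. They approximate $\varphi$ in $L^2(0,T;H)$, and in $W^{1,2}(0,T;H)$ if $\varphi\in W_0^{1,2}(0,T;H)$. Their strains converge in $L^{p'}(Q)$, weakly* if $p=1$. Both claims follow.
\end{proof}

\begin{definition}[Relaxed solution]
A pair $(u,\sigma)\in(\mathcal V\cap W^{2,2}(0,T;H))\times L^p(Q;\Sym)$ is a \emph{relaxed solution} if it satisfies (i), (iii), (iv), and
\begin{equation}\label{eq:relaxed}
\Res(w-v)\ge0\quad\text{for all }v\in\K.
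\end{equation}
\end{definition}

By Lemma~\ref{lem:test}, a weak solution with $u\in W^{2,2}(0,T;H)$ is a relaxed solution. These are our two main results.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, and assume (E1), (E4), (G1)--(G3), and (D1)--(D4).
\begin{itemize}
\item[(a)] There exists a relaxed solution. If $p>1$, there exists a weak solution with $u\in W^{2,2}(0,T;H)$.
\item[(b)] All relaxed solutions have the same displacement. If $G$ is strictly monotone, they have the same stress.
\item[(c)] If (E2) holds, every weak solution has $u\in W^{2,2}(0,T;H)$. Hence (b) applies to all weak solutions.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:non}
Let $d\ge2$, $a>0$, $p=1$, and let $G$ be given by~\eqref{eq:Ga}. There are $\Omega$, $\partial_D\Omega$, $\Gamma$, and a stationary crack $\Gamma_t=\Gamma_0$ satisfying (E1)--(E4), with $\mathcal H^{d-1}(\Gamma)<\infty$, and there is $f_0\in C^\infty(\overline\Omega;\R^d)$, with the following property. For every $T>0$ and all sufficiently large $\lambda$, the problem with $f=\lambda f_0$, $z=0$, and $u^0=u^1=0$ has no weak solution.
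\end{theorem}

\section{Existence and uniqueness of solutions}\label{sec:ex}

Formally, $w$ solves $\dot w-\div\sigma=f+\dot u$ with $\sigma\in\partial\phi^*(ew)$. We first solve this problem for a given right-hand side, by discretisation in time. Let $K_t:=\{v\in Z(t)+V_t^D:\Phi(v)<\infty\}$.

\begin{lemma}\label{lem:transfer}
There are $\tau_0>0$ and nonnegative $\gamma_1\in L^1(0,T)$, $\gamma_2\in L^2(0,T)$ such that, if $0\le t-s\le\tau_0$ and $v\in K_s$, then some $\tilde v\in K_t$ satisfies
\[
\Phi(\tilde v)\le\Phi(v)+(1+\Phi(v))\int_s^t\gamma_1,\qquad \|\tilde v-v\|_2\le(1+\|v\|_2)\int_s^t\gamma_2.
\]
\end{lemma}

\begin{proof}
For $p>1$ take $\tilde v:=v+Z(t)-Z(s)$. Convexity and the growth of $\phi^*$ give
\[
|\phi^*(\eta+\eta')-\phi^*(\eta)|\le C(1+|\eta|+|\eta'|)^{p'-1}|\eta'|.
\]
By H\"older's inequality we may take $\gamma_1=C\|e\dot Z\|_{p'}$ and $\gamma_2=\|\dot Z\|_2$.

For $p=1$ choose $r>0$ such that $\phi^*$ is bounded on the closed $r$-neighbourhood of the range of $eZ$. Choose $\tau_0$ with $\tau_0\|e\dot Z\|_{L^\infty(Q)}\le r$. For $s<t$ put $\theta:=(t-s)/\tau_0$ and
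\[
\tilde v:=Z(t)+(1-\theta)(v-Z(s))=(1-\theta)v+\theta\Big(Z(s)+\frac{Z(t)-Z(s)}{\theta}\Big).
\]
By convexity, $\Phi(\tilde v)\le\Phi(v)+C\theta$. Thus constant functions $\gamma_1,\gamma_2$ suffice.
\end{proof}

\begin{proposition}\label{prop:flow}
For every $g\in L^2(0,T;H)$ there is a unique $w=\mathcal S(g)\in\K\cap W^{1,2}(0,T;H)$ such that $w(0)=u^0+u^1$ and
\begin{equation}\label{eq:VI}
\int_0^T[(\dot w-g,w-v)+\Phi(w)]\de t\le\int_0^T\Phi(v)\de t\quad\text{for all }v\in\K.
\end{equation}
Moreover, $\|\mathcal S(g_1)(t)-\mathcal S(g_2)(t)\|_2\le\int_0^t\|g_1-g_2\|_2\de s$.
\end{proposition}

\begin{proof}
Let $\tau=T/n\le\tau_0$ and $t_k=k\tau$, and let $g^k$ be the mean of $g$ on $(t_{k-1},t_k)$. Starting from $w^0:=u^0+u^1\in K_0$, let $w^k$ minimise
\[
\frac1{2\tau}\|v-w^{k-1}\|_2^2-(g^k,v)+\Phi(v)\quad\text{over }v\in K_{t_k}.
\]
The minimiser exists by the direct method. Compare it with the element $\tilde w\in K_{t_k}$ that Lemma~\ref{lem:transfer} associates with $w^{k-1}$. Young's inequality gives
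\[
\frac1{4\tau}\|w^k-w^{k-1}\|_2^2+\Phi(w^k)\le\Phi(\tilde w)+\frac1\tau\|\tilde w-w^{k-1}\|_2^2+2\tau\|g^k\|_2^2.
\]
Set $E_k:=1+\Phi(w^k)+\frac1{4\tau}\sum_{j=1}^k\|w^j-w^{j-1}\|_2^2$. Since $\|w^k\|_2^2\le CE_k$, we get
\[
E_k\le E_{k-1}\Big(1+C\int_{t_{k-1}}^{t_k}(\gamma_1+\gamma_2^2+\|g\|_2^2)\de t\Big).
\]
Hence $E_k\le C$, uniformly in $k$ and $n$.

Let $w_n$ be the piecewise affine interpolant. Let $w_n^+,w_n^-,g_n$ equal $w^k,w^{k-1},g^k$ on $(t_{k-1},t_k]$. Along a subsequence, $w_n\rightharpoonup w$ in $W^{1,2}(0,T;H)$. As $\|w_n^\pm(t)-w_n(t)\|_2\le C\sqrt\tau$, for every $t>0$ we have $w_n^\pm(t)\rightharpoonup w(t)$ in $H$, and the strains converge weakly* in $L^{p'}$. Since $w^{k-1}-Z(t_{k-1})\in V_t^D$ for $t\ge t_{k-1}$, it follows that $w(t)\in Z(t)+V_t^D$. Moreover, $\Phi(w(t))\le\liminf_n\Phi(w_n^+(t))\le C$. Thus $w\in\K$.

By minimality, $(\dot w_n-g_n,w^k-\tilde v)+\Phi(w^k)\le\Phi(\tilde v)$ on $(t_{k-1},t_k)$ for all $\tilde v\in K_{t_k}$. Given $v\in\K$, we obtain $\tilde v$ from $v(t)$ by Lemma~\ref{lem:transfer}. This gives, for a.e.\ $t$,
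\[
(\dot w_n-g_n,w_n^+-v)+\Phi(w_n^+)\le\Phi(v)+o(1)\big[1+\Phi(v)+(1+\|v\|_2)\|\dot w_n-g_n\|_2\big],
\]
with $o(1)$ uniform in $t$. We integrate and use $\int_0^T(\dot w_n,w_n^+)\de t\ge\frac12\|w_n(T)\|_2^2-\frac12\|w^0\|_2^2$. Lower semicontinuity yields~\eqref{eq:VI}.

Finally, let $w_1,w_2$ be solutions for $g_1,g_2$. Test the inequality for $w_1$ with the function equal to $w_2$ on $(0,t)$ and to $w_1$ afterwards. Exchanging the roles and adding, we find
\[
\tfrac12\|w_1(t)-w_2(t)\|_2^2\le\int_0^t\|g_1-g_2\|_2\|w_1-w_2\|_2\de s.
\]
This implies uniqueness and the stated estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\mathcal U(w)(t):=\e^{-t}u^0+\int_0^t\e^{s-t}w(s)\de s$. By Proposition~\ref{prop:flow}, an iterate of the map $w\mapsto\mathcal S(f+w-\mathcal U(w))$ is a contraction of $C^0([0,T];H)$. Let $w$ be the fixed point and $u:=\mathcal U(w)$. Then $w=u+\dot u$, $u\in\mathcal V\cap W^{2,2}(0,T;H)$, and (iv) holds. Condition (i) follows from
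\[
u(t)-z(t)=\e^{-t}(u^0-z(0))+\int_0^t\e^{s-t}(w(s)-Z(s))\de s.
\]

We now construct the stress. The functional $\mathcal I(\eta):=\int_Q\phi^*(\eta)$ is convex on $L^{p'}(Q;\Sym)$. It is bounded near $eZ$, hence continuous there; for $p=1$ this follows from (D4). By~\eqref{eq:VI}, $w-Z$ minimises $\varphi\mapsto\mathcal I(eZ+e\varphi)-\int_0^T(f-\ddot u,\varphi)\de t$ on $\X$. The chain rule for subdifferentials~\cite[Chapter I, Proposition 5.7]{ET} provides a functional $\Lambda\in(L^{p'}(Q;\Sym))'$ such that
\[
\mathcal I(\eta)\ge\mathcal I(ew)+\Lambda(\eta-ew)\ \text{ for all }\eta,\qquad
\Lambda(e\varphi)=\int_0^T(f-\ddot u,\varphi)\de t\ \text{ for all }\varphi\in\X.
\]

We can write $\Lambda=\sigma+\Lambda^s$, where $\sigma\in L^p(Q;\Sym)$ and $\Lambda^s(\eta)=\Lambda^s(\eta1_{A_j})$ for a decreasing sequence of sets $A_j$ whose measure tends to $0$. For $p>1$ we take $\Lambda^s=0$ and $A_j=\emptyset$. For $p=1$ this is the Yosida-Hewitt decomposition, which we use as in Rockafellar~\cite{Rock}. Note that $\Res(\varphi)=\Lambda^s(e\varphi)$.

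In the subgradient inequality, take $\eta$ equal to a constant $\xi$ on a measurable subset of $Q\setminus A_j$ and to $ew$ elsewhere. We get $\phi^*(\xi)\ge\phi^*(ew)+\sigma\cdot(\xi-ew)$ a.e. Letting $\xi$ range over a countable dense subset of the interior of $\{\phi^*<\infty\}$, we deduce $\sigma\in\partial\phi^*(ew)$ a.e. This is (iii).

Next, for $v\in\K$, take $\eta=ev$ on $A_j$ and $\eta=ew$ elsewhere. As $j\to\infty$ we obtain $\Lambda^s(ew-ev)\ge0$, which is~\eqref{eq:relaxed}. If $p>1$, then $\Res=0$, and $(u,\sigma)$ is a weak solution.
\end{proof}

To prove (c) we need an energy identity for solutions whose acceleration is not known to be a function. Only backward time averages are admissible test functions, and they leave an error of the wrong sign. We control it with the following inequality, which involves no boundary condition.

\begin{lemma}\label{lem:interp}
Let $U$ be a bounded Lipschitz open set and $1\le p<\infty$. Let $v,g\in L^2(U;\R^d)$, $ev\in L^{p'}(U)$, and $S\in L^p(U;\Sym)$. If $v=\div S+g$ in the sense of distributions in $U$, then
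\[
\|v\|_2^2\le C(\|v\|_2+\|ev\|_{p'})\|S\|_p+C\|g\|_2^2,\qquad C=C(U,p).
\]
\end{lemma}

\begin{proof}
Let $p>1$. By Rychkov's theorem~\cite{Rychkov}, a single linear extension operator $\mathcal E$ is bounded from $W^{k,q}(U)$ to $W^{k,q}(\R^d)$ for all $k\in\{-1,0,1\}$ and $1<q<\infty$. Here $W^{-1,q}(U)$ is the space of restrictions to $U$. Therefore
\[
\|v\|_2^2\le\|\mathcal Ev\|_2^2=\langle\mathcal E\div S,\mathcal Ev\rangle+\int_{\R^d}\mathcal Eg\cdot\mathcal Ev\le C\|S\|_p\|v\|_{W^{1,p'}(U)}+C\|g\|_2\|v\|_2.
\]
The Korn and Young inequalities conclude this case.

Let $p=1$. The Korn and Morrey inequalities show that $v\in C^0(\overline U)$ and $\|v\|_\infty\le C(\|v\|_2+\|ev\|_\infty)$. Applied on rescaled Lipschitz patches, they also give $r_0>0$ with the following property. For $y\in\overline U$ and $r\le r_0$, the field $v$ differs from an affine map by at most $Cr\|ev\|_\infty$ on $\overline U\cap B_r(y)$. The set $U\cap B_r(y)$ contains a ball $B'$ of radius $cr$ at distance at least $cr$ from $\partial U$. By equivalence of norms on affine maps,
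\begin{equation}\label{eq:cork}
|v(y)|\le Cr^{-d/2}\|v\|_{L^2(B')}+Cr\|ev\|_\infty.
\end{equation}
By homogeneity we may assume $\|v\|_2+\|ev\|_\infty=\kappa$. We fix $\kappa=\kappa(U)\le1$ so small that $\|v\|_\infty\le r_0$ and the last term in~\eqref{eq:cork} is at most $r/2$.

Put
\[
\delta(x):=\dist(x,\partial U),\qquad \ell(x):=\max_{y\in\overline U}(|v(y)|-|x-y|),\qquad\theta:=\frac{\delta}{\max\{\delta,\ell\}}.
\]
The function $\ell$ is $1$-Lipschitz and $\ell\ge|v|$. Hence $|e(\theta v)|\le3$ and $|\theta v|\le\delta$. The second bound allows us to cut off $\theta v$ near $\partial U$ and mollify, keeping the strains bounded and convergent a.e. So $\theta v$ is an admissible test function, and
\begin{equation}\label{eq:theta}
\int_U\theta|v|^2\le3\|S\|_1+\|g\|_2\|v\|_2.
\end{equation}

Given $x$ with $v(x)\ne0$, let $y$ attain the maximum in $\ell(x)$, and put $r:=|v(y)|=\ell(x)+|x-y|$. Then $x\in B_r(y)$ and $\ell(y)\le r$. Thus $|v|\le\ell\le6r$ on $U\cap B_{5r}(y)$, and $\theta\ge c$ on $B'$. By~\eqref{eq:cork},
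\[
\int_{U\cap B_{5r}(y)}|v|^2\le Cr^{d+2}\le C\int_{B'}|v|^2\le C\int_{U\cap B_r(y)}\theta|v|^2.
\]
Vitali's covering lemma gives $\|v\|_2^2\le C\int_U\theta|v|^2$, and~\eqref{eq:theta} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:chain}
Assume (E2). Let $v\in\X\cap C_w^0([0,T];H)$ with $v(0)=0$, let $S\in L^p(Q;\Sym)$, and let $g\in L^2(0,T;H)$. Suppose that
\[
\int_0^T[-(v,\dot\varphi)+(S,e\varphi)-(g,\varphi)]\de t=0\quad\text{for all }\varphi\in\X\cap W_0^{1,2}(0,T;H).
\]
Then $\frac12\|v(s)\|_2^2+\int_0^s(S,ev)\de t=\int_0^s(g,v)\de t$ for a.e.\ $s$.
\end{lemma}

\begin{proof}
Extend $v,S,g$ by zero to $t<0$. Given $\varepsilon>0$, write $S=S_1+S_2$ with $S_1\in C_c^\infty(Q;\Sym)$ and $\|S_2\|_{L^p(Q)}\le\varepsilon$. In each $\Omega_i$ we have
\[
v(t)-v(t-h)=\div\int_{t-h}^tS_2\de s+\int_{t-h}^t(g+\div S_1)\de s.
\]
Since $t\mapsto\|v(t)\|_V$ belongs to $L^{p'}(0,T)$, Lemma~\ref{lem:interp} and H\"older's inequality give
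\[
\int_0^T\|v(t)-v(t-h)\|_2^2\de t\le C\varepsilon h+Ch^2\|g+\div S_1\|^2_{L^2(Q)}.
\]
As $\varepsilon$ is arbitrary, the left-hand side is $o(h)$.

Now test with $\theta v_h$, where $v_h(t):=\frac1h\int_{t-h}^tv\de s$ and $\theta\in C^1_c([0,T))$. We have
\[
2h\,(v(t),\dot v_h(t))=\|v(t)\|_2^2-\|v(t-h)\|_2^2+\|v(t)-v(t-h)\|_2^2.
\]
Letting $h\to0$, we obtain $\int_0^T[-\frac12\dot\theta\|v\|_2^2+\theta(S,ev)-\theta(g,v)]\de t=0$. This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b),(c)]
Let $(u_2,\sigma_2)$ be a relaxed solution. Let $(u_1,\sigma_1)$ be a relaxed solution or, under (E2), a weak solution. Put $v:=w_1-w_2$. For a.e.\ $s$,
\begin{equation}\label{eq:diff}
\tfrac12\|v(s)\|_2^2+\int_0^s(\sigma_1,ev)\de t\le\int_0^s(f-\ddot u_2+\dot u_1-\dot u_2,v)\de t.
\end{equation}
In the first case this is~\eqref{eq:relaxed} for $u_1$, tested with $w_2$ on $(0,s)$ and $w_1$ afterwards. In the second case it follows from Lemmas~\ref{lem:test} and~\ref{lem:chain}, with $S=\sigma_1$ and $g=f-\ddot u_2+\dot u_1-\dot u_2$.

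Inequality~\eqref{eq:relaxed} for $u_2$ gives $\int_0^s(f-\ddot u_2,v)\de t\le\int_0^s(\sigma_2,ev)\de t$. By monotonicity, $(\sigma_1-\sigma_2,ev)\ge0$. Moreover, $\dot u_1(t)-\dot u_2(t)=v(t)-\int_0^t\e^{r-t}v(r)\de r$. Hence~\eqref{eq:diff} yields $\|v(s)\|_2^2\le4\int_0^s\|v\|_2^2\de t$. By Gronwall's lemma $v=0$, so $u_1=u_2$ and $G(\sigma_1)=G(\sigma_2)$. In view of (a), this proves both statements.
\end{proof}

\section{Energy-dissipation balance and the viscoelastic paradox}\label{sec:energy}

In this section, if $p=1$, we also assume that $eu^0$ is safe. Then $eu$ is safe, because $eu(t)\in\e^{-t}eu^0+(1-\e^{-t})\overline D$.

Let $(u,\sigma)$ be a relaxed solution, and let $\sigma^{el}$ be the element of least norm of $\partial\phi^*(eu)$. Then $\sigma^{el}\in L^p(Q)$ and $G(\sigma^{el})=eu$. Following the formal computation in~\cite{BPSS}, we define the mechanical energy, the viscous dissipation, and the work by
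\begin{gather*}
\mathscr E(s):=\tfrac12\|\dot u(s)\|_2^2+\Phi(u(s)),\qquad
\mathscr V(s):=\int_0^s(\sigma-\sigma^{el},G(\sigma)-G(\sigma^{el}))\de t\ge0,\\
\mathscr W(s):=\int_0^s[(f,\dot u-\dot z)+(\ddot u,\dot z)+(\sigma,e\dot z)]\de t.
\end{gather*}
For the power law these are the quantities of~\cite{CCS}.

\begin{theorem}\label{thm:energy}
Every weak solution with $u\in W^{2,2}(0,T;H)$, and under (E2) every weak solution, satisfies
\begin{equation}\label{eq:energy}
\mathscr E(s)+\mathscr V(s)=\mathscr E(0)+\mathscr W(s)\quad\text{for all }s\in[0,T].
\end{equation}
If $p=1$ and $z=0$, a relaxed solution which is not a weak solution satisfies $\mathscr E(T)+\mathscr V(T)<\mathscr E(0)+\mathscr W(T)$.
\end{theorem}

\begin{proof}
For a.e.\ $x$, the map $t\mapsto eu(t,x)$ is absolutely continuous and $\phi^*$ is Lipschitz near its range. The subgradient inequality for right and left increments gives $\partial_t\phi^*(eu)=\sigma^{el}\cdot e\dot u$ a.e. Since $e\dot u=G(\sigma)-G(\sigma^{el})$, every relaxed solution satisfies
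\[
\mathscr E(0)+\mathscr W(s)-\mathscr E(s)-\mathscr V(s)=\Res\big(1_{(0,s)}(\dot u-\dot z)\big).
\]
Lemma~\ref{lem:test} and Theorem~\ref{thm:main}(c) now give~\eqref{eq:energy}.

Let $p=1$ and $z=0$. As $eu$ is safe, $u\pm\varphi\in\K$ whenever $\varphi\in\X$ and $\|e\varphi\|_{L^\infty(Q)}$ is small. For such $\varphi$, inequality~\eqref{eq:relaxed} gives $\Res(\dot u)\ge|\Res(\varphi)|$. Hence $\Res(\dot u)>0$ unless $\Res=0$.
\end{proof}

Griffith's balance is~\eqref{eq:energy} with $\mathcal H^{d-1}(\Gamma_s\setminus\Gamma_0)$ added on the left. For the weak solutions in Theorem~\ref{thm:energy} it can hold only if this term vanishes. Thus the viscoelastic paradox occurs for every $G$ satisfying (G1)--(G3). By contrast, in the example of Theorem~\ref{thm:non} the relaxed solution loses energy although the crack does not move.

\section{Non-existence of weak solutions in the strain-limiting case}\label{sec:non}

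We work in the plane, with coordinates $(x,y)$, until the end of the proof of Theorem~\ref{thm:non}. Let $\alpha:=\min\{a,1/2\}$. The construction depends on a small parameter $\varepsilon\in(0,1)$. For $n\ge0$ set
\[
h_n:=\frac{2^{-n}}{100\,(n+1)^{3/2}},\qquad \rho_n:=\frac{h_{n+1}}2,\qquad\delta_n:=\rho_n\exp(-2^n/\varepsilon).
\]
Note that $2\le h_n/h_{n+1}\le6$.

The only interval of generation $0$ is $[0,1]$. An interval $[b,b']$ of generation $n$, with midpoint $m$, has two \emph{children} $[b+4h_n,m]$ and $[m,b'-4h_n]$, of generation $n+1$. The common length $\ell_n$ of the intervals of generation $n$ satisfies $\ell_{n+1}=\ell_n/2-4h_n$. Hence
\begin{equation}\label{eq:length}
\tfrac12\le2^n\ell_n\le1,\qquad 1\le\ell_n/h_n\le100(n+1)^{3/2}.
\end{equation}
The endpoints of these intervals are the \emph{nodes} of generation $n$. By construction,
\begin{equation}\label{eq:sep}
\text{distinct nodes of generations $k\le n$ are at distance at least $4h_k$.}
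\end{equation}
Let $\mathcal C$ be the set of points that lie in an interval of every generation. It is compact and nowhere dense, and it contains no node.

Put $R:=(0,1)\times(-h_0,h_0)$ and
\begin{gather*}
\Omega:=R\cup\big((-1,2)\times(-\delta_0,\delta_0)\big),\qquad\partial_D\Omega:=\{-1\}\times[-\delta_0,\delta_0],\\
\Gamma_0:=(\mathcal C\times\{0\})\cup\{(b,y): b\text{ is a node of some generation }n\ge1,\ \delta_n\le|y|\le h_n\}.
\end{gather*}
The set $\Gamma_0$ is closed. To define $\Gamma$, start from $[-1,2]\times\{0\}$. For each node $b$ of generation $n\ge1$, replace $[b-2h_n,b+2h_n]\times\{0\}$ by the polygonal line through
\[
(b-2h_n,0),\quad(b,-h_n),\quad(b,h_n),\quad(b+2h_n,0).
\]
By~\eqref{eq:sep} these replacements do not overlap. The oriented chords of the resulting curve $\Gamma$ lie in the cone spanned by $(2,-1)$ and $(0,1)$. So $\Gamma$ is a Lipschitz graph over a segment of the line $\R(1,1)$. It contains $\Gamma_0$ and splits $\Omega$ into two connected Lipschitz domains. Thus (E1)--(E4) hold with $\Gamma_t=\Gamma_0$.

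Finally, let $f_0:=\beta\,\mathbf e_1$, where $\beta\in C_c^\infty((1,2)\times(-\delta_0,\delta_0))$ is nonnegative, even in $y$, and has integral $1$. The core of the proof is the following static statement.

\begin{proposition}\label{prop:static}
If $\varepsilon$ is small enough, depending only on $\alpha$, there is no triple $(w,\sigma,g)\in V_0^D\times L^1(\Omega;\R^{2\times2}_{sym})\times H$ such that $w_1$ is even in $y$, $w_2$ is odd in $y$, and
\begin{gather}
|ew|\le1,\qquad\sigma\cdot ew\ge|\sigma|-\varepsilon|\sigma|^{1-\alpha}\quad\text{a.e.},\qquad\|g\|_2\le\varepsilon,\label{eq:sat}\\
(\sigma,e\varphi)=(f_0+g,\varphi)\quad\text{for all }\varphi\in V_0^D.\label{eq:equil}
\end{gather}
\end{proposition}

In this section $w_1,w_2$ are the components of $w$. In the next lemma and in the proof of the proposition, constants depend only on $\alpha$. For an interval $I$ of generation $n$ we put $B_I:=I\times(-h_n,h_n)$.

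\begin{lemma}\label{lem:kin}
Let $w\in V_0^D$ have the above parity, with $|ew|\le1$. Then $\|w\|_\infty\le C$, and there is a $1$-Lipschitz function $v\colon[0,1]\to\R$ such that $\omega(x,y):=w(x,y)-v(x)\mathbf e_1$ satisfies $|\omega|\le C|y|$ in $R\setminus\Gamma_0$. Moreover, if $I$ has generation $n$ and $U_I(x):=\sup_{0<|y|<h_n}|\omega(x,y)|$, then
\begin{equation}\label{eq:squeeze}
\int_IU_I^2\de x\le Ch_n^2\Big(h_n+\int_I(1-v')\de x\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Korn's inequality, $w\in W^{1,q}_{loc}(\Omega\setminus\Gamma_0)$ for all $q<\infty$, so $w$ is continuous there. For a unit vector $\xi$, the function $w\cdot\xi$ is $1$-Lipschitz on every segment of direction $\xi$ contained in $\Omega\setminus\Gamma_0$. Call $x\in(0,1)$ \emph{regular} if it is not a node and $x\notin\mathcal C$. Regular points are dense. Parity, vertical segments, and continuity give $|w_2|\le|y|$ in $\Omega\setminus\Gamma_0$.

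Let $x$ be regular and $0<y<h_0$. By~\eqref{eq:sep}, the nodes of the generations $k$ with $h_k\ge y/2$ are $2y$-separated. So one of the rectangles $[x-y/4,x]\times[y/2,y]$ and $[x,x+y/4]\times[y/2,y]$ lies in $\Omega\setminus\Gamma_0$. Inside it, join $(x,y)$ to $(x,y/2)$ by two diagonal segments. Since $|w_2|\le y$ there, we get $|w_1(x,y)-w_1(x,y/2)|\le Cy$. Dyadic summation gives
\begin{equation}\label{eq:vert}
|w_1(x,y)-w_1(x,0)|\le C|y|.
\end{equation}

Set $v(x):=w_1(x,0)$ on $[0,1]\setminus\mathcal C$. If $[b,b']$ has generation $n$, the segment $(b,b')\times\{3h_n/4\}$ avoids $\Gamma_0$. Thus~\eqref{eq:vert} gives $|v(b')-v(b)|\le\ell_n+Ch_n$. On each gap between these intervals, $v$ is $1$-Lipschitz. Hence, for $x,x'\notin\mathcal C$ and large $n$,
\[
|v(x)-v(x')|\le|x-x'|+C2^nh_n.
\]
Since $2^nh_n\to0$, the function $v$ has a $1$-Lipschitz extension to $[0,1]$. By continuity, \eqref{eq:vert} gives $|\omega|\le C|y|$. The Dirichlet condition and horizontal segments in the two arms of $\Omega$ then give $\|w\|_\infty\le C$.

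To prove~\eqref{eq:squeeze}, put $\tilde w:=w-x\mathbf e_1$. Since $|ew|\le1$,
\[
|e\tilde w|^2\le2(1-\partial_xw_1)=2(1-v')-2\partial_x\omega_1.
\]
For $0<|y|<h_n$, the slits cut $I\times\{y\}$ into at most $Ch_n/|y|$ segments. On each of them the integral of $\partial_x\omega_1$ is at most $C|y|$ in modulus. Therefore
\begin{equation}\label{eq:strain}
\int_{B_I}|e\tilde w|^2\le Ch_n\Big(h_n+\int_I(1-v')\de x\Big).
\end{equation}
Let $s=2^{-j}h_n$ with $j\ge0$. By~\eqref{eq:sep}, the strip $I\times(s/2,s)$ splits, up to a null set, into open rectangles $W$ that avoid $\Gamma_0$ and have length between $2s$ and $4s$. The gradient of a planar infinitesimal rigid motion is determined by its second component. So Korn's inequality gives
\[
\int_W|\nabla\tilde w|^2\le C\int_W\big(|e\tilde w|^2+y^{-2}w_2^2\big).
\]
We sum over $W$ and $j$. Hardy's inequality in $y$, the identity $\partial_yw_2=(e\tilde w)_{22}$, and parity yield $\int_{B_I}|\partial_yw|^2\le C\int_{B_I}|e\tilde w|^2$. Finally, $U_I(x)^2\le h_n\int_{-h_n}^{h_n}|\partial_yw|^2\de y$ for a.e.\ $x$. Together with~\eqref{eq:strain}, this proves~\eqref{eq:squeeze}.
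\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
Suppose that such a triple exists. Extend $\sigma$, $g$, and $f_0$ by zero outside $\Omega$. We shall prove that $\int_{\{|y|<h_n\}}|\sigma|\ge1/8$ for all $n\ge1$, which is impossible for $\sigma\in L^1$.

Testing~\eqref{eq:equil} with $w$ and using~\eqref{eq:sat}, we get $\|\sigma\|_1\le C$ for small $\varepsilon$. For $I$ of generation $n$, define the excess and the remainder
\[
X_I:=\int_{B_I}(|\sigma|-\sigma_{11}),\qquad r_I:=\int_{B_I}\big(\varepsilon|\sigma|^{1-\alpha}+\varepsilon2^{-n}|\sigma|+\ell_n|g|\big).
\]
The boxes of generation $n$ do not overlap and have total area at most $2h_n$. By H\"older's inequality,
\begin{equation}\label{eq:rsum}
\sum_{I\text{ of generation }n}r_I\le C\varepsilon2^{-\alpha n}.
\end{equation}
We shall also use the pointwise bound
\begin{equation}\label{eq:alg}
|\sigma\mathbf e_2|^2\le|\sigma|^2-\sigma_{11}^2\le2|\sigma|(|\sigma|-|\sigma_{11}|).
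\end{equation}

\emph{Step 1: horizontal forces.} For a Lipschitz function $\zeta$ let $N[\zeta](x):=\int\zeta(y)\sigma_{11}(x,y)\de y$. Testing~\eqref{eq:equil} with $\theta(x)\zeta(y)\mathbf e_1$, where $\theta\in C_c^\infty(-1,\infty)$, shows that $N[\zeta]$ has an absolutely continuous representative, with
\begin{equation}\label{eq:N}
N[\zeta]'=\int\big(\zeta'\sigma_{12}-\zeta(\beta+g_1)\big)\de y.
\end{equation}
Let $b$ be the left endpoint of an interval of generation $n$. Suppose that $\zeta=0$ for $|y|\le\delta_n$ and, if $n\ge1$, also for $|y|\ge h_n$. Then $1_{\{x>b\}}\theta\zeta\mathbf e_1\in V_0^D$. Testing with it and using~\eqref{eq:N}, we find
\begin{equation}\label{eq:free}
N[\zeta](b)=0.
\end{equation}

Set $\zeta_0:=1$ and, for $n\ge1$,
\[
\eta_n(y):=\dist\big(|y|/h_n,\R\setminus(\tfrac12,1)\big),\qquad\zeta_n(y):=\frac{16}{h_n}\int_{|y|}^\infty\eta_n(s)\de s.
\]
Then $\zeta_n=1$ for $|y|\le h_n/2$ and $\zeta_n=0$ for $|y|\ge h_n$. Write $N_n:=N[\zeta_n]$. By~\eqref{eq:N}, $|N_0-1|\le C\varepsilon$ on $[0,1]$. By~\eqref{eq:free}, $N_{n+1}(b)=N_n(b)$ for $b$ as above.

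\emph{Step 2: a local energy inequality.} Let $I=[b,b']$ have generation $n\ge0$ and children $J,J'$. Let $r$ be the distance from $\{(b,0),(b',0)\}$, and let $\chi$ be the function $\varepsilon2^{-n}\log(r/\delta_n)$ truncated to $[0,1]$. Thus $\chi=0$ for $r\le\delta_n$ and $\chi=1$ for $r\ge\rho_n$. Since $|\omega|\le Cr$, we have $|\nabla\chi||\omega|\le C\varepsilon2^{-n}$.

The field $1_{B_I}\chi\zeta_n\omega$ vanishes near every point of $\Omega\setminus\Gamma_0$ on the lines $x=b$ and $x=b'$. So it belongs to $V_0^D$. We test~\eqref{eq:equil} with it and use~\eqref{eq:sat} and $e\omega=ew-v'\mathbf e_1\otimes\mathbf e_1$. This gives
\begin{equation}\label{eq:cacc}
\int_{B_I}\chi\zeta_n(|\sigma|-v'\sigma_{11})\le F_I+Cr_I,\qquad F_I:=\int_{B_I}|\zeta_n'|\,|\sigma\mathbf e_2|\,|\omega|.
\end{equation}
The integrand on the left is nonnegative, and $\chi=1$ for $x\in J\cup J'$. Write $|\sigma|-v'\sigma_{11}=(|\sigma|-\sigma_{11})+(1-v')\sigma_{11}$. If $N_n\ge1/2$ on $I$, we deduce
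\begin{equation}\label{eq:cacc2}
X_J+X_{J'}+\frac12\int_{J\cup J'}(1-v')\de x\le F_I+Cr_I.
\end{equation}

For $n=0$ we have $F_I=0$. Then~\eqref{eq:alg} and~\eqref{eq:cacc} give $\int_R\chi|\sigma_{12}|\le C\sqrt\varepsilon$. Since $\chi=1$ on the support of $\zeta_1'$ and $N_1(0)=N_0(0)$, from~\eqref{eq:N} and~\eqref{eq:cacc2} we obtain
\begin{equation}\label{eq:start}
|N_1-1|\le C\sqrt\varepsilon\ \text{ on }[0,1],\qquad\sum_{I\text{ of generation }1}X_I\le C\varepsilon.
\end{equation}

\emph{Step 3: the stress in a layer blocked by a slit.} Let $I=[b,b']$ have generation $n\ge1$, and let $k\in\{n,n+1\}$. Omitting the dependence on $I$, define
\begin{gather*}
q_k(x):=\int_{\{h_k/2<|y|<h_k\}}(|\sigma|-\sigma_{11})\de y,\qquad S_k(x):=\int\eta_k|\sigma\mathbf e_2|\de y,\\
Y_k:=\int_Iq_k\de x,\qquad\mu_k:=\frac{\ell_n}{h_n^2}Y_k+\int_{B_I}|g|.
\end{gather*}
By~\eqref{eq:free}, $N[\eta_k^2](b)=0$, so $M:=\max_IN[\eta_k^2]\ge0$. By~\eqref{eq:alg} and the Cauchy-Schwarz inequality,
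\[
S_k^2\le2q_k\int\eta_k^2|\sigma|\de y\le2q_k(M+q_k)\quad\text{a.e.\ on }I.
\]
Integrating~\eqref{eq:N} from $b$, we find
\[
M\le\frac C{h_n}\int_IS_k\de x+\int_{B_I}|g|\le\frac C{h_n}\big(\sqrt{M\ell_nY_k}+Y_k\big)+\int_{B_I}|g|.
\]
Young's inequality gives $M\le C\mu_k$. Therefore
\begin{equation}\label{eq:layer}
S_k\le C\sqrt{\mu_kq_k}+Cq_k\quad\text{a.e.\ on }I,\qquad\int_IS_k\de x\le Ch_n\mu_k.
\end{equation}

\emph{Step 4: good intervals transmit the force.} Call an interval $I$ of generation $n\ge1$ \emph{good} if
\[
X_I+r_I\le\sqrt\varepsilon\,(n+1)^{-5}\ell_n.
\]
For such an interval, \eqref{eq:length} gives $\mu_n+\mu_{n+1}\le C\sqrt\varepsilon(n+1)^{-2}$. By Step~1 and~\eqref{eq:layer},
\[
|N_{n+1}-N_n(b)|\le C\mu_{n+1}\le C\sqrt\varepsilon(n+1)^{-2}\quad\text{on }I.
\]
Let $\mathcal A_1$ consist of the two intervals of generation $1$. Let $\mathcal A_{n+1}$ consist of the children of the good members of $\mathcal A_n$. Summing the last estimate over the generations and using~\eqref{eq:start}, we get, for small $\varepsilon$,
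\begin{equation}\label{eq:force}
N_n\ge1-C\sqrt\varepsilon\ge\tfrac12\quad\text{on every }I\in\mathcal A_n,\ n\ge1.
\end{equation}

\emph{Step 5: decay of the excess.} Let $I\in\mathcal A_n$ be good, with children $J,J'$. We have $F_I\le16h_n^{-1}\int_IS_nU_I\de x$. The bound $U_I\le Ch_n$ and~\eqref{eq:layer} give $F_I\le Ch_n$. Also $r_I\le Ch_n$, because $I$ is good. Since $I\setminus(J\cup J')$ has length $8h_n$, inequality~\eqref{eq:cacc2} yields $\int_I(1-v')\de x\le Ch_n$. By~\eqref{eq:squeeze}, $\int_IU_I^2\de x\le Ch_n^3$.

With this information we estimate $F_I$ again. By~\eqref{eq:layer},
\[
F_I\le C\sqrt{h_n\mu_nY_n}+CY_n\le C\sqrt{\ell_n/h_n}\,Y_n+Cr_I\le C(n+1)^{3/4}Y_n+Cr_I.
\]
Now $Y_n\le X_I-X_J-X_{J'}$. We insert these two bounds in~\eqref{eq:cacc2} and rearrange, as in Widman's hole-filling argument~\cite{Widman}. For some $c\in(0,1)$,
\[
X_J+X_{J'}\le\big(1-c(n+1)^{-3/4}\big)X_I+Cr_I.
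\]
By~\eqref{eq:rsum} and~\eqref{eq:start}, the sums $P_n:=\sum_{I\in\mathcal A_n}X_I$ satisfy
\[
P_1\le C\varepsilon,\qquad P_{n+1}\le\big(1-c(n+1)^{-3/4}\big)P_n+C\varepsilon2^{-\alpha n}.
\]
For all large $n$ we have $(\frac{n+2}{n+1})^7(1-c(n+1)^{-3/4})\le1$. It follows that $P_n\le C\varepsilon(n+1)^{-7}$.

\emph{Step 6: conclusion.} The members of $\mathcal A_n$ that are not good have total length at most
\[
\varepsilon^{-1/2}(n+1)^5\big(P_n+C\varepsilon2^{-\alpha n}\big)\le C\sqrt\varepsilon(n+1)^{-2}.
\]
For small $\varepsilon$ the sum over $n$ is at most $1/4$. By~\eqref{eq:length}, the intervals of $\mathcal A_n$ then have total length at least $1/4$, for every $n$. By~\eqref{eq:force},
\[
\int_{\{|y|<h_n\}}|\sigma|\ge\sum_{I\in\mathcal A_n}\int_IN_n\de x\ge\frac18.
\]
This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Let $d=2$, and fix $\varepsilon$ as in Proposition~\ref{prop:static}. Suppose that $(u,\sigma)$ is a weak solution. By Theorem~\ref{thm:main} it is unique and $u\in W^{2,2}(0,T;H)$. The problem is invariant under reflection in the $x$-axis. So $w(t)$ has the parity required in Proposition~\ref{prop:static}. Moreover $|ew|\le1$, and Lemma~\ref{lem:kin} gives $\|w(t)\|_\infty\le C$.

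Extend $w$ by zero to $t<0$, and put $\varphi_h(t):=(w(t)-w(t-h))/h$. Then $\varphi_h\in\X$. By Lemma~\ref{lem:test}, convexity, and $\Phi(0)=0$,
\[
\int_0^T(\lambda f_0-\ddot u,\varphi_h)\de t=\int_0^T(\sigma,e\varphi_h)\de t\ge\frac1h\int_{T-h}^T\Phi(w)\de t\ge0.
\]
As $h\to0$ we have $\varphi_h\to\dot w=\ddot u+\dot u$ in $L^2(0,T;H)$. Hence
\[
\int_0^T\|\ddot u\|_2^2\de t+\tfrac12\|\dot u(T)\|_2^2\le\lambda(f_0,w(T))\le C\lambda.
\]
For large $\lambda$, therefore, $\|\ddot u(t)\|_2\le\varepsilon\lambda$ on a set of times of positive measure.

For each $\varphi\in V_0^D$ we have $(\sigma(t),e\varphi)=(\lambda f_0-\ddot u(t),\varphi)$ for a.e.\ $t$. The exceptional set can be chosen independently of $\varphi$. Indeed, the unit ball of $V_0^D$ is separable for the $L^2$ convergence of $(\varphi,e\varphi)$, and both sides are continuous on it for this convergence. Finally,
\[
1-|G(\xi)|\le\min\{1,|\xi|^{-a}/a\}\le C_a|\xi|^{-\alpha},\qquad\text{so}\qquad\sigma\cdot ew\ge|\sigma|-C_a|\sigma|^{1-\alpha}.
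\]
If also $C_a\lambda^{-\alpha}\le\varepsilon$, then for a suitable $t$ the triple $(w(t),\sigma(t)/\lambda,-\ddot u(t)/\lambda)$ contradicts Proposition~\ref{prop:static}.

Let $d\ge3$. Take the product of $\Omega$ with $(0,1)^{d-2}$, and the products of $\partial_D\Omega$, $\Gamma$, and $\Gamma_0$ with $[0,1]^{d-2}$. Then (E1)--(E4) still hold. Extend $f_0$ and the planar relaxed solution so that they are independent of the new variables and have zero new components.

The extended pair is a relaxed solution. Indeed, given $v\in\K$, average its first two components over the new variables. Since $\phi^*$ is convex and is a nondecreasing function of the norm, the result belongs to the planar class $\K$. Inequality~\eqref{eq:relaxed} for $v$ is exactly the planar inequality for this average.

By Theorem~\ref{thm:main}, a weak solution in dimension $d$ would coincide with the extended pair. Testing with planar fields would then give a weak solution in dimension $2$, which does not exist.
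\end{proof}

\end{document}
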